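# Cutting along walls: a short proof of the fragmentation c-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nariman abstracted Thurston's proof of the Mather–Thurston theorem to a compactly supported homology h-principle for sheaves with the fragmentation property. We give a short, self-contained proof. We cut manifolds along parallel hypersurfaces and use the resulting Mayer–Vietoris spectral sequence twice: to pass from the closed disc to the open disc, and to pass from the open disc to all manifolds. The printed theorem omits a necessary condition on $\pi_0$. We prove that this condition is also sufficient.

## 1. The theorem

Fix $n\ge1$. Manifolds are smooth, second countable and, unless stated otherwise, $n$-dimensional. They may be disconnected and may have boundary. Homology has integer coefficients.

Let $F$ be a sheaf of pointed simplicial sets on the category of manifolds and embeddings. (Sheaves of topological spaces are treated in §7.) Let $F^f(M)$ be the simplicial set of sections of a natural fibre bundle over $M$ with fibre $X$ and a base section. In [N] this bundle is $\mathrm{Fr}(M)\times_{\mathrm{GL}_n}X$. Let $j\colon F\to F^f$ be a map of pointed sheaves.

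The *support* of a simplex is the complement of the largest open set on which it equals the base point. Write
$$A(M)\subset F(M),\qquad B(M)\subset F^f(M)$$
for the simplices with compact support, which is allowed to meet $\partial M$. The spaces $F_c(M)$ and $F_c^f(M)$ of [N] are therefore $A(\operatorname{int}M)$ and $B(\operatorname{int}M)$.

For $U\subset M$ open, extension by the base point gives $A(U)\subset A(M)$. By the sheaf property,
$$A(U\cap V)=A(U)\cap A(V),\qquad A(U\sqcup V)=A(U)\times A(V),$$
and $A$ preserves increasing unions of open sets. The same holds for $B$, compatibly with $j$.

A Riemannian metric is *admissible* if it is complete and all balls below some fixed radius are geodesically convex. A set is *$\varepsilon$-small* if, for some $k\ge1$, it is covered by $k$ open balls of radius $2^{-k}\varepsilon$. Let $A_\varepsilon(M)\subset A(M)$ consist of the simplices with $\varepsilon$-small support.

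The hypotheses are as follows.

* **(H1)** $X$ is $(n-1)$-connected.
* **(H2)** $j\colon F(D^n)\to F^f(D^n)$ is a weak equivalence. For $n\geq2$, a homology isomorphism suffices.
* **(H3)** $A([0,\infty)\times\mathbb R^{n-1})$ is acyclic.
* **(H4)** *Fragmentation.* For every $M$ with an admissible metric, $A_\varepsilon(M)\to A(M)$ is a weak equivalence for all sufficiently small $\varepsilon$.
* **(H5)** Every embedding $\mathbb R^n\to\mathbb R^n$ induces an isomorphism on $H_*A(\mathbb R^n)$.

Under (H5), placing sections side by side makes $\pi_0A(\mathbb R^n)$ a monoid (§6).

**Theorem.** *Assume* (H1)–(H4), *and consider the statement*

> (C) *For every manifold $M$, the map $j\colon F_c(M)\to F^f_c(M)$ is a homology isomorphism.*

*(a) If $A(\mathbb R^n)$ is connected, then* (C) *holds.*

*(b) If* (H5) *holds, then* (C) *holds if and only if $\pi_0A(\mathbb R^n)$ is a group.*

### Comparison with Nariman's statement

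The main theorem of [N] (Theorem 1.7, restated as Theorem 3.4) asserts (C) for "good" sheaves satisfying (H1), (H2) and (H4). Here (H4) is [N, Definition 1.5], with supports allowed to meet the boundary, as they are when it is applied in [N, §3.1]. Goodness consists of (H3), (H5), two conditions that hold for every sheaf, and point-set conditions discussed in §7.

The condition on $\pi_0$ does not appear in [N, Theorem 1.7], but it cannot be omitted. Take configurations of unlabelled points that may vanish at the boundary or at infinity [S1, M1]. This is [N, Example 3.7] with label space $S^0$. Every finite set is $\varepsilon$-small, $F(D^n)\simeq S^n$, configurations in a half-space can be pushed out through the boundary, and embeddings of discs induce equivalences. Yet on components the scanning map $F_c(\mathbb R^n)\to\Omega^nS^n$ is the inclusion $\mathbb N\subset\mathbb Z$. The step that fails is in the proof of [N, Lemma 3.25]: the claim that smash powers raise the connectivity of a map needs connected spaces.

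Part (b) thus proves Nariman's conclusion in every case in which it is true, with his connectivity bound $n-1$.

## 2. Earlier proofs and what is new

The method of [N] is Thurston's [T], as written up by Mather [Ma]. To my knowledge it is the only existing proof in this generality. It first proves a fragmentation theorem for section spaces. It then filters both sides by the number of balls covering the support. The filtration quotients are compared using symmetric group actions, semisimplicial resolutions, microfibrations, a thickened suspension, and a connectivity estimate for fat diagonals.

Other approaches have different hypotheses. Segal and McDuff [S2, M2] prove the Mather–Thurston theorem using monoids of embeddings and homology fibrations. Kupers [K] treats microflexible sheaves with a group-like condition, using Gromov's h-principle and delooping. Meigniez [Me] gives a geometric construction specific to foliations.

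The proof below uses none of these results or constructions. Nor does it use the group completion theorem, a recognition principle for loop spaces, or nonabelian Poincaré duality. Its main point is to replace "the support is small" by "the support misses one of a family of parallel walls". This has two effects.

* Fragmentation for section spaces is replaced by a single null-homotopy near a single wall (Lemma 2).
* The analysis of the filtration is replaced by the computation of one differential (§4).

The criterion in (b) is also new, as is the removal of (H5) in (a).

Several ideas are borrowed. Cutting along walls to obtain a bar construction is familiar from [S1, GMTW]. Lemma 2 is a form of excision for section spaces (compare [AF, §4]), and its proof imitates the usual proof that an infinite join is contractible. Examining the lowest degree in which the theorem fails is part of Thurston's argument. The handle induction follows the pattern of [M1, AF].

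## 3. Walls

A *neck* in $M$ is a smoothly embedded closed subset $N\times[0,1]\subset M$, with $\dim N=n-1$, such that

* $N\times(0,1)$ is open in $M$, and
* some admissible metric $g$ on $M$ restricts to a product $g_N+dx^2$ on $N\times[0,1]$.

The *walls* are the hypersurfaces $N\times\{t\}$ for $0<t<1$. For a finite set $T\subset(0,1)$ put
$$M_T=M\setminus(N\times T).$$
We abbreviate $M_{\{t\}}$ to $M_t$ and $M_{\{s,t\}}$ to $M_{st}$. Note that $A(M_T)=\bigcap_{t\in T}A(M_t)$, and likewise for $B$.

**Lemma 1.** *The inclusion of $G=\bigcup_tA(M_t)$ in $A(M)$ is a weak equivalence.*

*Proof.* First we check that, for $\varepsilon<1$, every $\varepsilon$-small set misses a wall. The neck coordinate $x$, extended by $0$, is a $1$-Lipschitz map $M\to\mathbb R/\mathbb Z$. The image of an $\varepsilon$-small set has measure at most $k\,2^{1-k}\varepsilon\le\varepsilon<1$, so it misses some $t\in(0,1)$.

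Next we give each $M_T$ an admissible metric by stretching the neck. For each $t$ choose a smooth function $\varphi_t$ on $(0,1)\setminus\{t\}$ that vanishes near $0$ and $1$ and equals $1/|x-t|$ near $t$. Put
$$g_T=g+\sum_{t\in T}\varphi_t(x)^2\,dx^2 .$$
This turns the pieces of the neck into infinite or half-infinite product cylinders. Every ball of radius $1/4$ in $M_T$ is then isometric to a ball in $M$, so $g_T$ is admissible. If $S\subset T$, then $g_T\ge g_S$, so each $g_T$-ball lies in the $g_S$-ball with the same centre and radius.

By induction on $|T|$, choose $\varepsilon_T<1$ small enough for (H4) on $(M_T,g_T)$, with $\varepsilon_T\le\varepsilon_S$ whenever $S\subset T$. Put $A'_T=A_{\varepsilon_T}(M_T)$. Then $A'_T\subset A'_S$ for $S\subset T$, and $A'_\emptyset\subset G$. We obtain maps
$$\operatorname*{hocolim}_{T\ne\emptyset}A'_T\xrightarrow{\ a\ }A'_\emptyset\xrightarrow{\ b\ }G\xrightarrow{\ c\ }A(M).$$

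A union of simplicial subsets is the homotopy colimit of their finite intersections, so $\operatorname{hocolim}_{T\neq\emptyset}A(M_T)\to G$ is a weak equivalence. Hence (H4) for the manifolds $M_T$ shows that $ba$ is a weak equivalence. By (H4) for $M$, so is $cb$. Thus $b$ has both a right and a left inverse in the homotopy category. So $b$ is a weak equivalence, and therefore so is $c$. ∎

**Lemma 2.** *The inclusion of $G'=\bigcup_tB(M_t)$ in $B(M)$ is a weak equivalence.*

*Proof.* Let $K$ be a triangulated disc and $\sigma\colon(K,\partial K)\to(B(M),G')$ a simplicial map. By simplicial approximation, it suffices to deform every such $\sigma$ into $G'$ through maps of pairs.

There is a finite set $T$ such that each simplex of $\partial K$ maps into $B(M_t)$ for some $t\in T$. Choose a nondegenerate closed interval $I\subset(0,1)\setminus T$.

View $\sigma$ as a compactly supported section over $K\times M$. Its restriction to $K\times N\times I$ is homotopic, with compact support, to the base section. Indeed, $K\times I$ is compact and contractible, $\dim N=n-1$, and $X$ is $(n-1)$-connected, so there are no obstructions.

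By homotopy extension, this extends to a compactly supported homotopy of $\sigma$ that is stationary near $N\times T$. Throughout the homotopy, each simplex of $\partial K$ stays in its $B(M_t)$. At the end, all of $K$ maps into $B(M_u)$, for any $u$ in the interior of $I$. ∎

### The spectral sequence

Let $h_*(M)$ be the homology of the mapping cone of $j\colon C_*A(M)\to C_*B(M)$. Statement (C) says that $h_*(M)=0$ whenever $\partial M=\emptyset$. The functor $h_*$ takes increasing unions to direct limits.

The Mayer–Vietoris complex
$$\cdots\to\bigoplus_{s<t}C_*A(M_{st})\to\bigoplus_tC_*A(M_t)\to C_*G\to0$$
is exact, and so is its analogue for $B$. Taking mapping cones and applying Lemmas 1 and 2 gives, for every neck, a first-quadrant spectral sequence
$$E^1_{p,q}=\bigoplus_{|T|=p+1}h_q(M_T)\ \Longrightarrow\ h_{p+q}(M).\tag{1}$$
The differential $d^1$ is the alternating sum of the maps that forget one wall.

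We also need the following form of the Künneth theorem.

**(K)** *Let $d\ge1$, and suppose $h_q(U)=h_q(V)=0$ for $q<d$. Then $h_q(U\sqcup V)=0$ for $q<d$. Moreover, $h_d(U\sqcup V)$ is generated by the cross products $x\times\gamma$ and $\gamma\times y$, where $x\in h_d(U)$, $y\in h_d(V)$, and $\gamma$ is a component of $A(V)$ or $A(U)$ respectively.*

To see this, factor $j$ as
$$A(U)\times A(V)\to A(U)\times B(V)\to B(U)\times B(V).$$
The cones of these two maps have no homology below degree $d$. In degree $d$ their homology groups are $H_0A(U)\otimes h_d(V)$ and $h_d(U)\otimes H_0B(V)$. Since $h_0(V)=0$, every component of $B(V)$ comes from one of $A(V)$. Now (K) follows from the exact sequence of a composite.

## 4. From the closed disc to the open disc

Put $Z_k=D^k\times\mathbb R^{n-k}$. By (H2), $h_*(Z_n)=0$. We descend from $Z_n$ to $Z_0=\mathbb R^n$.

Let $1\le k\le n$. Realize $D^k$ as a smooth convex body in $\mathbb R^k$, consisting of the cylinder $[0,1]\times D^{k-1}$ with a cap at each end. Then $M=Z_k$ is a closed convex subset of $\mathbb R^n$, so its Euclidean metric is admissible. It has a neck with $N=D^{k-1}\times\mathbb R^{n-k}$.

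The open neck $P=N\times(0,1)$ and all the *slabs* $P_{st}=N\times(s,t)$ are diffeomorphic to $Z_{k-1}$. For $T=\{t_0<\dots<t_p\}$ we have
$$M_T=(\text{half-space})\sqcup P_{t_0t_1}\sqcup\dots\sqcup P_{t_{p-1}t_p}\sqcup(\text{half-space}).$$

On a half-space, $A$ is acyclic by (H3), and $B$ is contractible because sections can be pushed out through the boundary. This has two consequences.

First, each $A(M_t)$ and each $B(M_t)$ is connected and contains the base point. So Lemmas 1 and 2 give:
$$A(Z_k)\text{ and }B(Z_k)\text{ are connected for }k\ge1.\tag{2}$$

Second, restriction to the slabs is an isomorphism on $h_*(M_T)$. In (1) we therefore have
$$E^1_{0,q}=0,\qquad E^1_{1,q}=\bigoplus_{s<t}h_q(P_{st}),\qquad E^1_{2,q}=\bigoplus_{r<s<t}h_q(P_{rs}\sqcup P_{st}).$$
Write $[x]_{st}$ for the element of $E^1_{1,q}$ given by $x\in h_q(P_{st})$. Write $x\gamma$ and $\gamma y$ for the images of $x\times\gamma$ and $\gamma\times y$ under the inclusion $P_{rs}\sqcup P_{st}\subset P_{rt}$.

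**Lemma 3.** *Suppose that $h_*(M)=0$, and that $h_q(P)=0$ for $q<d$, where $d\ge1$. Then $E^1_{1,d}$ is generated by the elements*
$$[x]_{rs}-[x\gamma]_{rt}\qquad\text{and}\qquad[y]_{st}-[\gamma y]_{rt}\qquad(r<s<t).\tag{3}$$

*Proof.* Column $0$ of (1) vanishes, and by (K) so do the rows $q<d$. Hence
$$E^1_{1,d}/d^1E^1_{2,d}=E^\infty_{1,d},$$
which is zero because $h_*(M)=0$. By (K), $E^1_{2,d}$ is generated by the classes $x\times\gamma$ and $\gamma\times y$.

Forgetting the wall $r$ absorbs $P_{rs}$ into a half-space, and so kills $x\times\gamma$. Forgetting $s$ gives $[x\gamma]_{rt}$, and forgetting $t$ gives $[x]_{rs}$. So $d^1(x\times\gamma)$ is the first element in (3). Symmetrically, $d^1(\gamma\times y)$ is the second. ∎

**Proposition 4.** *If $h_*(Z_k)=0$, and $A(Z_{k-1})$ and $B(Z_{k-1})$ are connected, then $h_*(Z_{k-1})=0$.*

*Proof.* By connectedness, $h_0(P)=0$. Suppose inductively that $h_q(P)=0$ for $q<d$. The inclusions $P_{st}\subset P$ define a homomorphism
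$$\lambda\colon E^1_{1,d}\to h_d(P).$$
It is onto, because $P$ is an increasing union of slabs. It kills the elements (3), because every $\gamma$ is the component of the base point. By Lemma 3, $h_d(P)=0$. ∎

By (H2), (2) and Proposition 4, we always have
$$h_*(Z_1)=0.\tag{4}$$
If $A(\mathbb R^n)$ and $B(\mathbb R^n)$ are connected, one more application gives $h_*(\mathbb R^n)=0$.

## 5. From the open disc to all manifolds

**Proposition 5.** *If $h_*(\mathbb R^n)=0$, then* (C) *holds.*

*Proof.* We show by induction on $m\le n$ that $h_*(W\times\mathbb R^{n-m})=0$ for every $m$-manifold $W$ without boundary. The case $m=n$ is (C).

By taking increasing unions, we may assume that $W$ is the interior of a compact manifold $\overline W$. We induct on the number of handles of $\overline W$, the empty manifold being trivial. Let $W'$ be the interior of the union of all handles but the last.

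If the last handle has index $0$, then $W=W'\sqcup\mathbb R^m$ and (K) applies. This includes the case $m=0$.

Otherwise, let $\Sigma\subset\overline W$ be the sphere bundle of a tubular neighbourhood of the cocore of the last handle. It is a compact two-sided hypersurface, transverse to $\partial\overline W$, and it cuts $W$ into a copy of $W'$ and a copy of $\mathbb R^m$.

Choose a metric on $\overline W$ that is a product both near $\partial\overline W$ and on a bicollar $\Sigma\times[0,1]$. Attach an infinite cylinder to $\partial\overline W$ and multiply by Euclidean $\mathbb R^{n-m}$. This gives a complete metric on $M=W\times\mathbb R^{n-m}$. Every unit ball is isometric to one centred in a fixed compact set, so the convexity radius is bounded below. The metric is therefore admissible, and we have a neck with $N=\operatorname{int}\Sigma\times\mathbb R^{n-m}$.

For $T\ne\emptyset$, the manifold $M_T$ is a disjoint union of copies of
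$$W'\times\mathbb R^{n-m},\qquad\mathbb R^n,\qquad\operatorname{int}\Sigma\times\mathbb R^{n-m+1}.$$
The functor $h_*$ vanishes on the first by the induction on handles, on the second by assumption, and on the third by the induction on $m$. By (K), the $E^1$-page of (1) is zero. Hence $h_*(M)=0$. ∎

This completes the proof when $A(\mathbb R^n)$ and $B(\mathbb R^n)$ are connected.

## 6. Components

It remains to make the step from $Z_1$ to $Z_0$ in general. We use the notation of §4 with $k=1$, so that $M=Z_1$, $P\cong\mathbb R^n$, and $h_*(M)=0$ by (4). Put
$$\pi=\pi_0A(P),\qquad\pi'=\pi_0B(P)=\pi_nX.$$

The inclusion of any open box in $P$ induces a weak equivalence on $B$, both sides being $\Omega^nX$. Under (H5) it also induces isomorphisms on $H_*A$ and hence on $h_*$. We use these isomorphisms as identifications.

Two disjoint boxes then define a product on $\pi$, and products $x\gamma$ and $\gamma x$ for $x\in h_*(P)$ and $\gamma\in\pi$. These products do not change when the boxes are shrunk. So all pairs of slabs, ordered from left to right, define the same products. They are associative, with the base point as unit, and $j\colon\pi\to\pi'$ is a homomorphism.

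If $n\ge2$, then $\pi$ and $\pi'$ are commutative and $x\gamma=\gamma x$. This is the Eckmann–Hilton argument: two boxes can be interchanged by successively shrinking and enlarging them.

If (C) holds, then $\pi\cong\pi'$ is a group. This proves the "only if" in (b).

**Lemma 6.** *Suppose that $\pi$ is trivial, or that* (H5) *holds and $\pi$ is a group. Then $j\colon\pi\to\pi'$ is an isomorphism.*

*Proof.* Let $\Gamma$ be a group, and consider pointed principal $\Gamma$-coverings of $G=\bigcup_tA(M_t)$ that are trivial over every $A(M_t)$. Each $A(M_t)$ is connected, so the pointed trivializations are unique. Such a covering is therefore the same as a family of transition functions
$$c_{st}\colon\pi_0A(M_{st})=\pi\to\Gamma,\qquad c_{st}(1)=1,\qquad c_{rs}(g)\,c_{st}(g')=c_{rt}(gg').$$
Setting $g=1$ or $g'=1$ shows that all the $c_{st}$ are equal. So the family is a single homomorphism $\pi\to\Gamma$.

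By Lemma 1, it follows that $\pi$ is the quotient of $\pi_1A(M)$ by the normal subgroup generated by the images of the groups $\pi_1A(M_t)$. Since the $B(M_t)$ are contractible, the same argument with Lemma 2 gives $\pi_1B(M)=\pi'$. By naturality, the map induced by $j$ on fundamental groups factors as
$$\pi_1A(M)\twoheadrightarrow\pi\xrightarrow{\ j\ }\pi'=\pi_1B(M).$$

If $n=1$, the composite is an isomorphism by (H2). If $n\ge2$, then $\pi$ and $\pi'$ are abelian, so we may replace $\pi_1$ by $H_1$, and the composite is then an isomorphism by (4). In both cases the first map is onto, so $j\colon\pi\to\pi'$ is an isomorphism. ∎

**Proof of (a).** By Lemma 6, $B(\mathbb R^n)$ is connected. Apply (4) and Propositions 4 and 5. ∎

**Proof of (b).** Suppose that $\pi$ is a group, and identify it with $\pi'$ by Lemma 6. Then $h_0(P)=0$, and $h_*(P)$ splits over the components:
$$h_*(P)=\bigoplus_{g\in\pi}h^g_*.$$
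Right multiplication by $g^{-1}$ is an isomorphism $h^g_*\to h^1_*$.

Suppose inductively that $h_q(P)=0$ for $q<d$. We construct a surjection $\lambda$ onto $h^1_d$ that kills the generators in Lemma 3. This gives $h_d(P)=0$, and Proposition 5 then finishes the proof.

*Case $n\ge2$.* For $x\in h^g_d$ put $\lambda[x]_{st}=xg^{-1}$. Then
$$\lambda[x\gamma]=x\gamma(g\gamma)^{-1}=\lambda[x].$$
Since $\gamma y=y\gamma$, both kinds of element in (3) are killed.

*Case $n=1$.* Here $A(M)\to B(M)$ is a weak equivalence, so it induces one on universal covers. Form the spectral sequence (1) for the preimages of the $A(M_t)$ and $B(M_t)$ in these covers. It again converges to zero.

By the proof of Lemma 6, the covers are trivial over each $A(M_t)$ and $B(M_t)$, with sheets indexed by $\pi$. For $s<t$, over the component $g$ of the intersection, sheet $a$ at the wall $s$ is sheet $ag$ at the wall $t$. So each summand of $E^1$ is replaced by one copy for each $a\in\pi$. We label the copies using the leftmost wall.

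The proof of Lemma 3 now shows that $E^1_{1,d}$ is generated by
$$[a,x]_{rs}-[a,x\gamma]_{rt}\qquad\text{and}\qquad[a\gamma,y]_{st}-[a,\gamma y]_{rt}.$$
For $x\in h^g_d$ put $\lambda[a,x]_{st}=a\,x\,g^{-1}a^{-1}$. This is onto $h^1_d$, and it kills the first kind of generator as before. For $y\in h^g_d$, it sends both terms of the second kind to $a\gamma\,y\,g^{-1}\gamma^{-1}a^{-1}$. ∎

## 7. Variants of the setting

**Sheaves of topological spaces.** Apply the theorem to the singular complex of $F$. As usual, compactly supported sections carry the direct limit topology over compact supports. Only (H4) needs translating.

The space $F_\varepsilon(M)$ of [N] is the union of the subspaces of sections supported in $V$, where $V$ ranges over unions of $k$ balls of radius $2^{-k}\varepsilon$. Our $A_\varepsilon(M)$ consists of the singular simplices lying in one member of this cover. The point-set conditions in the definition of "good" serve to make the cover open, either directly [N, Definition 1.6] or after replacing the spaces by weakly equivalent thickenings [N, Definition 3.3]. For an open cover, barycentric subdivision shows that the simplices lying in one member form a subcomplex weakly equivalent to the whole singular complex. So the two forms of fragmentation agree. For simplicial sheaves no point-set condition is needed.

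**Manifolds with structure.** The sheaf may depend on a structure that restricts to codimension-zero submanifolds, such as a contact structure or a chosen base section. In that case, read each hypothesis and each inductive statement as holding for every structure on the given underlying manifold.

Only the identification of $P$ with $Z_{k-1}$ needs comment. Every compact subset of
$$Z_{k-1}=\mathbb R\times D^{k-1}\times\mathbb R^{n-k}$$
lies in the open neck $P$ of a copy of $Z_k$ embedded in $Z_{k-1}$, obtained by capping off a long finite cylinder. This copy inherits the structure, so §§4 and 6 apply to it. Passing to the increasing union of these necks gives the required vanishing for $Z_{k-1}$.

The applications in [N, §4] also require checking the hypotheses for particular sheaves of foliations. That is separate from the general theorem and is not revisited here.
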